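# Dialectica models with W-types, and Gödel's interpretation for Martin-Löf type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moss and von Glehn proved that the polynomial (Dialectica) and Diller–Nahm constructions preserve Σ-types, Π-types, identity types and a universe. We prove that both also preserve indexed W-types with judgmental computation rules, without assuming function extensionality. Hence they model all of intensional Martin-Löf type theory. Over an extensional base, polynomial W-types exist even without universes. We then build a model of the whole theory that validates Markov's principle and independence of universal premises at all finite types. If the base has function extensionality, a sentence of finite-type arithmetic holds in this model exactly when its Dialectica translation holds in the base.

## 1. Introduction

### Previous results

Moss and von Glehn [MG18, §§6, 8], building on [vG14], start from a model with Σ, Π, identity types and a universe. They construct two new models with the same structure:

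- **Poly**, assuming strongly extensive finite sums, which it also inherits;
- **Dill**, assuming finite sums and a fibred additive monad.

In both cases the sums of the base satisfy the judgmental η-rule.

Moss [Mo18] adds a layer of predicates and treats an error-monad variant. Kovács [Ko20] formalised Poly as a category with families. Cavallo and Höfer [CH26] proved that Poly preserves familial categorical univalence. Lucatelli Nunes and Vákár [LV24] unified the underlying exponentials through *Σ-tractable* coproducts.

Two parts of the programme remain.

**Inductive types.** To our knowledge, W-types have not been constructed in these models. Fixed points of fibred endofunctors on containers have been studied [AAG05, PP26]. But the endofunctor defining a W-type in Poly is generally not fibred, because the shapes of a function type depend on the positions of its codomain.

**Gödel's principles.** Gödel's interpretation is characterised by choice, Markov's principle and independence of universal premises [Tr73, §3.5]; see [TSP22] for a version for doctrines. The model Poly satisfies Markov's principle only if its base already does (Remark 6.5). Pédrot gave a Dialectica translation of a calculus of dependent products and universes [Pé14]. By different means, he also gave a model of type theory with inductive types and Markov's principle [Pé20]. We know of no earlier extension of Gödel's soundness and characterisation theorems to type theory with W-types and universes.

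### New results

Write **MLTT** for intensional Martin-Löf type theory with Π, Σ, 1, 0, +, ℕ, Id, indexed W-types and a hierarchy of universes. Write **ETT** for MLTT with equality reflection. A model has *strict sums* if 0 and + satisfy the judgmental η-rules.

Section 2 defines *counter systems* $L$. The associated models $\mathrm{Dial}(L)$ include Poly, Dill and a Dialectica model with proof-relevant predicates.

**Theorem A.** *Let $\mathcal C$ be a model of MLTT and $L$ a counter system in $\mathcal C$. Then $\mathrm{Dial}(L)$ is a model of MLTT. In particular, it has indexed W-types with judgmental computation rules, and its universes are closed under them. If $\mathcal C$ has strict sums, so does $\mathrm{Dial}(L)$.*

The new content is the W-types. The theorem also gives finite sums in Dill, which are absent from the conclusion in [MG18]. Remark 4.1 gives the version with a single universe.

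**Theorem B.** *Let $\mathcal E$ be a locally cartesian closed category with disjoint finite coproducts and W-types. Let $B\twoheadrightarrow A\twoheadrightarrow\Gamma$ be display maps in $\mathrm{Poly}(\mathcal E)$. Then the endofunctor $Y\mapsto\sum_{a:A}(B(a)\to Y)$ on display maps over $\Gamma$ has an initial algebra, and this algebra is stable under pullback.*

The *finite types* are generated from ℕ by × and →. Write $s\doteq t$ for $\mathrm{Id}_{\mathbb N}(s,t)$. For finite types $\sigma,\tau$, consider the following principles, quantified over $p:\sigma\to\mathbb N$ and over $B:\tau\to U_i$ for any $i$:

$$\textbf{MP}:\quad \neg\neg\textstyle\sum_{x:\sigma}(px\doteq0)\ \to\ \sum_{x:\sigma}(px\doteq 0),$$

$$\textbf{IP}:\quad \big(H\to\textstyle\sum_{z:\tau}Bz\big)\ \to\ \sum_{z:\tau}(H\to Bz),\qquad\text{where } H=\prod_{x:\sigma}(px\doteq0).$$

Choice is already a theorem of MLTT.

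**Theorem C.** *Every model $\mathcal C$ of MLTT with strict sums gives a model $G(\mathcal C)$ of MLTT + MP + IP, which is consistent if $\mathcal C$ is. If $\mathcal C$ also has function extensionality, then for every sentence $\varphi$ of finite-type arithmetic,*

$$G(\mathcal C)\models\varphi\iff\mathcal C\models\varphi^D,$$

*where $\varphi^D$ is Gödel's Dialectica translation.*

**Corollary D.** *If MLTT + MP + IP proves a sentence $\varphi$ of finite-type arithmetic, then ETT proves $\varphi^D$. If $\varphi$ is prenex, then ETT proves $\varphi$.*

The proof of $\varphi$ may use arbitrary universes and W-types. Section 7 shows, under a standard consistency assumption, that the corollary fails if function extensionality is added to MLTT + MP + IP.

## 2. Conventions and counter systems

Except in Theorem B, a model is a category with families, as in [Ko20, CH26].

Each type has a level $i\in\mathbb N$. The universe $U_i$ has level $i+1$, and its terms correspond naturally and bijectively to types of level $i$. A type former lands in the maximum of the levels of its arguments. There is a unit type at every level, so $A\times1$ raises the level of $A$; we use this silently. The formers Π, Σ and 1 have judgmental β- and η-rules. Inductive types eliminate into all levels and have judgmental β-rules.

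An *indexed W-type* is specified by types $I$, $A$, $B(a)$ of a common level and maps $t:A\to I$ and $r:\prod_a(B(a)\to I)$. It is a family $W(i)$ with constructor

$$\sup(a,f):W(ta)\qquad\text{for } f:\textstyle\prod_{b:B(a)}W(r\,a\,b).$$

We suppress the index arguments of the motive and the eliminator. Given a motive $C$ and a term

$$\varepsilon:\textstyle\prod_a\prod_f\Big(\big(\prod_bC(fb)\big)\to C(\sup(a,f))\Big),$$

there is $\mathrm{ind}(\varepsilon,w):C(w)$ satisfying

$$\mathrm{ind}(\varepsilon,\sup(a,f))=\varepsilon\,a\,f\,(\lambda b.\,\mathrm{ind}(\varepsilon,fb)).\tag{1}$$

Ordinary W-types are the case $I=1$.

We argue in the internal language of $\mathcal C$. The symbol $=$ means judgmental equality. The symbol $\cong$ means *strict isomorphism*: maps in both directions whose composites are judgmentally identities. By the η-rules, Π and Σ preserve strict isomorphisms, and Π distributes strictly over Σ.

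Having strict sums means that the restriction maps

$$\textstyle\prod_{z:A+B}C(z)\to\prod_aC(\mathrm{inl}\,a)\times\prod_bC(\mathrm{inr}\,b),\qquad \prod_{z:0}C(z)\to1$$

are strict isomorphisms. Judgmental equations can then be checked by cases, and they all hold in a context with a term of $0$. ETT has strict sums and function extensionality.

**Definition 2.1.** A *counter system* consists of closed types $V_i$ of level $i+1$, whose elements are called objects of level $i$, and hom-types $L(X,Y)$ with judgmentally associative and unital composition. We write $k:X\to Y$ for $k:L(X,Y)$. We require the following structure, with levels following the maximum convention.

**(L1)** There are objects $0$ (at every level), $X+Y$, and $\coprod_{a:S}X_a$ for each type $S$, with injections inducing

$$L(0,Z)\cong1,\qquad L(X+Y,Z)\cong L(X,Z)\times L(Y,Z),\qquad L(\textstyle\coprod_aX_a,Z)\cong\prod_aL(X_a,Z).$$

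**(L2)** There are types $Q(Z,Y)$, objects $R(q)$ for $q:Q(Z,Y)$, and strict isomorphisms

$$L(Z,X+Y)\cong\textstyle\sum_{q:Q(Z,Y)}L(R(q),X)$$

that are judgmentally natural in $X$.

Condition (L2) is an internal form of Σ-tractability [LV24]. It plays the role of the quasifibred Π-types of [MG18].

In the following examples, $\mathcal C$ has strict sums.

**(a) Poly.** Objects are types, morphisms are functions, and $\coprod$ is Σ. For $c:1+Y$, define $\mathrm{isl}(\mathrm{inl}\,*)=1$ and $\mathrm{isl}(\mathrm{inr}\,y)=0$. Case analysis gives

$$X+Y\cong\textstyle\sum_{c:1+Y}(\mathrm{isl}(c)\to X),$$

naturally in $X$. Taking a product over $z:Z$ gives

$$\textstyle\prod_z(X_z+Y_z)\ \cong\ \sum_{q:\prod_z(1+Y_z)}\ \prod_z(\mathrm{isl}(qz)\to X_z).\tag{2}$$

So (L2) holds with $Q(Z,Y)=(Z\to1+Y)$ and $R(q)=\sum_z\mathrm{isl}(qz)$.

**(b) Dill.** Let $M$ be a level-preserving monad on types with judgmental laws. Suppose it is additive: the canonical maps $M0\to1$ and $M(X+Y)\to MX\times MY$ are strict isomorphisms. Put $L(X,Y)=(X\to MY)$. Sums and Σ-types give (L1). The object $X+Y$ is a biproduct [MG18, §7], so (L2) holds with $Q(Z,Y)=L(Z,Y)$ and $R(q)=Z$.

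**(c) Predicates.** An object is a type $X$ with a family $\xi$ over it. Put

$$L((Z,\zeta),(X,\xi))=\textstyle\prod_z\sum_x(\xi x\to\zeta z).$$

Sums and Σ-types, with the evident families, give (L1). For (L2) with second summand $(Y,\upsilon)$, apply (2) to $X_z=\sum_x(\xi x\to\zeta z)$ and $Y_z=\sum_y(\upsilon y\to\zeta z)$. This gives $Q=\prod_z(1+Y_z)$ and $R(q)=(\sum_z\mathrm{isl}(qz),\ \zeta\circ\mathrm{fst})$.

## 3. The model and its elementary type formers

Sections 3.1 and 3.2 recast known constructions [MG18, Ko20, CH26] in the form we need.

### 3.1 The category with families

A *problem* of level $i$ is an element $A$ of

$$P_i=\textstyle\sum_{S:U_i}(S\to V_i).$$

Write $|A|$ for its type of *shapes* and $A[a]$ for its object of *counters* (or positions) at $a$. For an object $X$, put

$$A\langle X\rangle=\textstyle\sum_{a:|A|}L(A[a],X).$$

A morphism $g:X\to X'$ acts by $g\cdot(a,k)=(a,gk)$.

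The model $\mathrm{Dial}(L)$ is defined as follows.

- A context is a pair $(\Gamma,X)$, where $\Gamma$ is a context of $\mathcal C$ and $X$ is an object over $\Gamma$.
- A substitution $(\Delta,Y)\to(\Gamma,X)$ is a pair of $\sigma:\Delta\to\Gamma$ and $g:X\sigma\to Y$.
- A type over $(\Gamma,X)$ is a problem $A$ over $\Gamma$, and its terms are the terms of $A\langle X\rangle$.
- Substitution sends $A$ to $A\sigma$, and a term $\alpha$ to $g\cdot(\alpha\sigma)$.
- The empty context is $(1,0)$. The extension of $(\Gamma,X)$ by $A$ is $((\Gamma,a:|A|),\ X+A[a])$.

The universal property of context extension follows from that in $\mathcal C$ and from (L1).

Two facts will be used throughout. First, types depend only on the shapes of terms. Second, an operation defined in the internal language of $\mathcal C$ commutes with base substitutions. So it is stable under all substitutions once it is natural in $X$.

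We write $\mathrm{Poly}(\mathcal C)$ for the model given by example (a).

### 3.2 Unit, universes, Σ and Π

For a type $S$ of $\mathcal C$, let $\Delta S$ be the problem with shapes $S$ and counters $0$. Then $(\Delta S)\langle X\rangle\cong S$. So $\Delta1$ is a unit type, and $\Delta P_i$ is a universe classifying the types of level $i$.

Let $B_a$ be a family of problems indexed by $a:|A|$. Define

$$|\Sigma(A,B)|=\textstyle\sum_a|B_a|,\qquad \Sigma(A,B)[a,b]=A[a]+B_a[b].$$

By (L1), $\Sigma(A,B)\langle X\rangle\cong\sum_{(a,k):A\langle X\rangle}B_a\langle X\rangle$, naturally in $X$. This gives Σ-types with β and η.

Next define

$$|\Pi(A,B)|=\textstyle\prod_{a:|A|}\sum_{b:|B_a|}Q(B_a[b],A[a]),\qquad \Pi(A,B)[f]=\coprod_aR(\mathrm{snd}(fa)).$$

By (L1), distributivity and (L2),

$$\Pi(A,B)\langle X\rangle\ \cong\ \textstyle\prod_a\sum_b\sum_qL(R(q),X)\ \cong\ \prod_aB_a\langle X+A[a]\rangle.\tag{3}$$

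Write $\phi\mapsto\phi^\sharp$ for this isomorphism. It generalises the formula for exponentials of containers [ALS10]. Its naturality says

$$(g\cdot\phi)^\sharp(a)=(g+1)\cdot\phi^\sharp(a).\tag{4}$$

The right side of (3) consists of the terms of $B$ in the extended context. So we have Π-types with β and η. Application is given by $\phi\,(a,k)=[1,k]\cdot\phi^\sharp(a)$, and (4) yields

$$g\cdot(\phi\,\alpha)=(g\cdot\phi)(g\cdot\alpha).\tag{5}$$

If $\phi$ has shape $f$, then $\phi^\sharp(a)$ and $\phi\,(a,k)$ both have shape $\mathrm{fst}(fa)$.

We also write $\Pi(a:A).B_a$ for the problem $\Pi(A,B)$. The bound variable ranges over shapes.

### 3.3 Eliminating with a generic premise

Recursion in $\mathcal C$ into a type $C\langle X\rangle$ need not be judgmentally natural in $X$, since the base eliminators need not satisfy an η-rule. We therefore recurse at an object that does not depend on $X$.

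Package the minor premises of an elimination rule as one term $(e,k)$ of a problem $E$. Let $W$ be the type being eliminated and $C$ the motive. We shall construct, from the shape $e$ alone, terms

$$h_e(w):C_w\langle E[e]+W[w]\rangle\qquad(w:|W|),$$

and then define

$$\mathrm{ind}((e,k),(w,n))=[k,n]\cdot h_e(w).\tag{6}$$

This is natural in $X$, because $g[k,n]=[gk,gn]$. Only the computation rule remains to be checked in each case.

**Empty type.** Take $\Delta0$, and define $h_e$ by 0-elimination.

**Identity types.** For terms with shapes $a,a'$, take $\Delta\mathrm{Id}(a,a')$, with constructor $(\mathrm{refl},!)$. For based path induction, $E=C_{a,\mathrm{refl}}$. Define $h_e$ by path induction in $\mathcal C$, with $h_e(\mathrm{refl})=(e,\mathrm{inl})$. At reflexivity, (6) gives $(e,k)$, as required.

**Natural numbers.** Take $\Delta\mathbb N$ with the constructors of $\mathcal C$. The element $(e,\mathrm{inl})$ of $E\langle E[e]+0\rangle$ consists of a base case $\zeta$ and a step function $\psi$. Put

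$$h_e(0)=\zeta,\qquad h_e(n+1)=\psi\,(n,!)\,(h_e(n)).$$

Applying $[k,!]$ and using (5) gives both computation rules.

**Binary sums.** Put $|A+B|=|A|+|B|$, with counters $A[a]$ at $\mathrm{inl}\,a$ and $B[b]$ at $\mathrm{inr}\,b$. Put $\mathrm{inl}(a,l)=(\mathrm{inl}\,a,l)$, and similarly for inr.

The element $(e,1)$ of $E\langle E[e]\rangle$ is a pair of functions $(\phi,\psi)$. Put $h_e(\mathrm{inl}\,a)=\phi^\sharp(a)$ and $h_e(\mathrm{inr}\,b)=\psi^\sharp(b)$. By (4),

$$[k,l]\cdot\phi^\sharp(a)=(k\cdot\phi)(a,l).$$

This is the computation rule for inl, and inr is symmetric.

Under (3), the restriction maps for $A+B$ and $0$ become the corresponding restriction maps of $\mathcal C$. So strictness of sums is inherited.

## 4. W-types

Unfolding the W-type equation with (3) makes the shapes depend on the counters, which are themselves indexed by the shapes. We break this circle in two stages. We first form plain trees, and then define their decorations and counters together by recursion.

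Fix a signature $(I,A,B,t,r)$ in $\mathrm{Dial}(L)$. We use only the shapes of $t$ and $r$, regarded as maps $t:|A|\to|I|$ and $r_a:|B_a|\to|I|$.

### Formation

Let $\mathrm{Tr}(i)$ be the indexed W-type in $\mathcal C$ of the signature $(|I|,|A|,|B|,t,r)$. Write $\mathrm{node}(a,u)$ for its constructor.

Define a problem $D_\tau$ for each tree $\tau$, by recursion into the type of problems of the level of the signature:

$$\begin{aligned}|D_{\mathrm{node}(a,u)}|&=\textstyle\prod_{b:|B_a|}\ \sum_{d:|D_{ub}|}Q(D_{ub}[d],B_a[b]),\\ D_{\mathrm{node}(a,u)}[\delta]&=A[a]+\textstyle\coprod_bR(\mathrm{snd}(\delta b)).\end{aligned}\tag{7}$$

Put

$$|W_i|=\textstyle\sum_{\tau:\mathrm{Tr}(i)}|D_\tau|,\qquad W_i[\tau,d]=D_\tau[d].$$

This problem has the same level as the signature, so each universe is closed under the construction.

### Introduction

Let $F_a=\Pi(b:B_a).W_{r_ab}$. A shape $f$ of $F_a$ has the form

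$$fb=(w_b,q_b),\qquad w_b=(ub,d_b).$$

Put $\delta b=(d_b,q_b)$. By the η-rules for Π and Σ, the assignment $f\mapsto(u,\delta)$ is a strict isomorphism

$$|F_a|\cong\textstyle\sum_u|D_{\mathrm{node}(a,u)}|.\tag{8}$$

We keep this notation below.

Define $s(a,f)=(\mathrm{node}(a,u),\delta):|W_{ta}|$. By (7),

$$W[s(a,f)]=A[a]+F_a[f].$$

So we may define

$$\sup((a,l),(f,m))=(s(a,f),[l,m]).$$

This is natural in $X$.

### Elimination

Let $C_w$ be a motive. The minor premise is a term of the problem

$$E=\Pi(a:A).\,\Pi(f:F_a).\,(J_f\to C_{s(a,f)}),\qquad\text{where } J_f=\Pi(b:B_a).C_{w_b}.$$

Fix $e:|E|$ and put $Z=E[e]$. For each tree $\tau$, consider the following type of $\mathcal C$:

$$H(\tau)=\textstyle\prod_{d:|D_\tau|}C_{(\tau,d)}\langle Z+D_\tau[d]\rangle.$$

We first turn induction hypotheses in $\mathcal C$ into induction hypotheses in $\mathrm{Dial}(L)$. Suppose given $a$ and $f$, together with

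$$v:\textstyle\prod_bH(ub),\qquad k:Z\to X,\qquad m:F_a[f]\to X.$$

Write $(f,m)^\sharp(b)=(w_b,m_b)$, where $m_b:W[w_b]\to X+B_a[b]$. Define $\Lambda(v;k,m):J_f\langle X\rangle$ by

$$\Lambda(v;k,m)^\sharp(b)=[\mathrm{inl}\circ k,\ m_b]\cdot v(b)(d_b).\tag{9}$$

For $g:X\to X'$, equation (4) gives $(gm)_b=(g+1)m_b$. Therefore

$$(g+1)[\mathrm{inl}\circ k,\,m_b]=[\mathrm{inl}\circ gk,\,(gm)_b].$$

Using (4) again,

$$g\cdot\Lambda(v;k,m)=\Lambda(v;gk,gm).\tag{10}$$

We now define $h_e(\tau):H(\tau)$ by tree induction in $\mathcal C$. Given $a$, $u$ and $\delta$, let $f$ correspond to $(u,\delta)$ under (8). Let $j_0,j_1,j_2$ be the three injections into

$$Y=Z+(A[a]+F_a[f]).$$

Put

$$h_e(\mathrm{node}(a,u))(\delta)=(e,j_0)\ (a,j_1)\ (f,j_2)\ \Lambda(\lambda b.\,h_e(ub);\,j_0,j_2).\tag{11}$$

The right side is a threefold application in $\mathrm{Dial}(L)$ at the object $Y$, so it lies in $C_{s(a,f)}\langle Y\rangle$. This is the required type, because $s(a,f)=(\mathrm{node}(a,u),\delta)$ and $Y=Z+D_{\mathrm{node}(a,u)}[\delta]$ judgmentally.

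Define ind by (6), with $h_e(\tau,d)=h_e(\tau)(d)$. It uses only the shape of the index, and it is stable under substitution by §3.3.

### Computation

Let $\varepsilon=(e,k)$, $\alpha=(a,l)$ and $\phi=(f,m)$ be terms at an object $X$. Put $v=\lambda b.\,h_e(ub)$. By the computation rule of $\mathcal C$, together with (11), (5) and (10),

$$\begin{aligned}\mathrm{ind}(\varepsilon,\sup(\alpha,\phi))&=[k,[l,m]]\cdot h_e(\mathrm{node}(a,u))(\delta)\\&=\varepsilon\ \alpha\ \phi\ \Lambda(v;k,m).\end{aligned}$$

It remains to identify the last argument. Extend the context by a variable $\beta$ of type $B_a$, with shape $b$. The counter object becomes $X+B_a[b]$. The term $\varepsilon$ weakens to $(e,\mathrm{inl}\circ k)$, and $\phi\beta$ is $\phi^\sharp(b)=(w_b,m_b)$. By (6) and (9),

$$\mathrm{ind}(\varepsilon,\phi\beta)=[\mathrm{inl}\circ k,\ m_b]\cdot h_e(ub)(d_b)=\Lambda(v;k,m)^\sharp(b).$$

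Hence $\Lambda(v;k,m)=\lambda\beta.\,\mathrm{ind}(\varepsilon,\phi\beta)$. This proves (1) and completes the proof of Theorem A. ∎

**Remark 4.1.** Ordinary W-types in $\mathrm{Dial}(L)$ need only ordinary W-types in $\mathcal C$. The infinite hierarchy is also inessential. In examples (a) and (b), objects are types, so problems make sense without a universe containing them. Given Π-types, this section uses a universe only in (7), and only the one containing the signature. So with a single universe, if the base has small W-types of small signatures, with elimination into all types, then so do Poly and Dill.

## 5. W-types without universes

**Proof of Theorem B.** We work in the extensional internal language of $\mathcal E$. Its W-types exist in all slices and are stable under pullback [MP00]. We also use the theorem of Gambino and Hyland [GH04] that every dependent polynomial endofunctor on a slice of such a category has an initial algebra.

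Up to isomorphism, the display maps of $\mathrm{Poly}(\mathcal E)$ are the context projections of §3.1 [MG18, §6]. Put $\mathrm{isl}(c)=\mathrm{Id}(c,\mathrm{inl}\,*)$. Since coproducts are disjoint, (2) holds, and hence so does (3).

*Constructing $D$.* Form Tr as in §4, with $I=1$. Apply the Gambino–Hyland theorem and Lambek's lemma twice: first over Tr, and then over the total space of the resulting family. This gives families $\mathrm{Pos}(\tau)$ and $\mathrm{Bind}(\tau,p)$ with

$$\begin{aligned}\mathrm{Pos}(\mathrm{node}(a,u))&\cong A[a]+\textstyle\sum_b\mathrm{Pos}(ub),\\ \mathrm{Bind}(\mathrm{node}(a,u),\mathrm{inl}\,x)&\cong0,\\ \mathrm{Bind}(\mathrm{node}(a,u),\mathrm{inr}(b,p))&\cong B_a[b]+\mathrm{Bind}(ub,p).\end{aligned}$$

Define

$$|D_\tau|=\textstyle\prod_{p:\mathrm{Pos}(\tau)}(1+\mathrm{Bind}(\tau,p)),\qquad D_\tau[d]=\sum_p\mathrm{isl}(dp).$$

By (2), $D_\tau\langle X\rangle\cong\prod_p(X+\mathrm{Bind}(\tau,p))$. So, naturally in $X$,

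$$D_{\mathrm{node}(a,u)}\langle X\rangle\cong(A[a]\to X)\times\textstyle\prod_bD_{ub}\langle X+B_a[b]\rangle.$$

Let $K$ be the problem on the right side of (7). By (3), the last expression is naturally isomorphic to $K\langle X\rangle$. The Yoneda lemma then gives isomorphisms

$$\theta:|K|\to|D_{\mathrm{node}(a,u)}|,\qquad\kappa:D_{\mathrm{node}(a,u)}[\theta\delta]\to K[\delta].$$

*Existence of algebra maps.* Repeat §4 with these isomorphisms inserted. Use $\theta\delta$ in $s(a,f)$ and $[l,m]\kappa$ in sup. Define $h_e(\mathrm{node}(a,u))(\theta\delta)$ by applying $1+\kappa^{-1}$ to the right side of (11). In the computation rule, $\kappa$ cancels with $\kappa^{-1}$. Thus $W$ has an eliminator satisfying (1). Taking a constant motive gives an algebra map from $W$ to any algebra $(C,c)$.

*Uniqueness.* Over a context with counter object $X$, a map $\psi:W\to C$ is a family of elements $\psi_w:C\langle X+W[w]\rangle$. Evaluate the algebra-map equation

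$$\psi(\sup(\alpha,\phi))=c(\alpha,\lambda\beta.\,\psi(\phi\beta))$$

at variables $\alpha,\phi$ with shapes $a,f$. It expresses $\psi_{s(a,f)}$ in terms of the $\psi_{w_b}$. Every shape over $\mathrm{node}(a,u)$ is some $s(a,f)$, with each $w_b$ lying over the subtree $ub$. By tree induction, any two algebra maps agree.

*Stability.* The object $X$ was arbitrary, and base substitution preserves Tr and the isomorphisms $\theta,\kappa$. So every pullback of the algebra is again initial. ∎

**Example.** In $\mathrm{Poly}(\mathbf{Set})$, let $\mathsf y$ be the problem with one shape and one counter. Take $A=\mathsf y+1+1$, with arities $0$, $1+1$ and $\mathsf y$ on the three summands.

Then Tr consists of the unary-binary trees. The set $\mathrm{Pos}(\tau)$ is the set of leaves, and $\mathrm{Bind}(\tau,p)$ is the set of unary ancestors of $p$. So $W\langle X\rangle$ is the set of untyped λ-terms with free variables in $X$, up to α-equivalence, as in Hofmann's semantics of higher-order syntax [Ho99]. In particular, the shapes of $W$ record binding structure that the W-type of the shapes does not.

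## 6. Gödel's interpretation

### 6.1 Changing falsity

The next lemma is a type-theoretic Friedman translation [Fr78]. It is a variant of the exceptional translation of Pédrot and Tabareau [PT18]. The idea of obtaining Markov's principle by performing such a translation inside another model comes from [CoH99, Pé20].

**Lemma 6.1.** *Let $\mathcal M$ be a model of MLTT and $\mathsf y$ a closed type of level 0. There is a model $\mathcal M_{\mathsf y}$ of MLTT with the same contexts, whose types are pairs $(A,\rho_A:\mathsf y\to A)$, and whose terms are those of the underlying types. On underlying types, Π, Σ, 1, + and ℕ are unchanged, the empty type is $\mathsf y$, and the identity type is $\mathrm{Id}(a,a')+\mathsf y$.*

*Proof.* Context extension is that of $\mathcal M$. Every construction below is a term of $\mathcal M$, so it is stable under substitution.

For Π, Σ, 1, + and ℕ, define $\rho(x)$ to be, respectively,

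$$\lambda a.\,\rho_{B(a)}x,\qquad(\rho_Ax,\ \rho_{B(\rho_Ax)}x),\qquad *,\qquad\mathrm{inl}(\rho_Ax),\qquad0.$$

Their rules are inherited.

The universe is $\sum_{A:U_i}(\mathsf y\to A)$, with $\rho(x)=(1,\lambda\_.*)$. Its terms are exactly the new types of level $i$.

The empty type is $(\mathsf y,\mathrm{id})$. Its eliminator sends $x$ to $\rho_{C(x)}x$.

The identity type has $\rho=\mathrm{inr}$ and constructor $\mathrm{inl}\,\mathrm{refl}$. Its eliminator uses path induction on $\mathrm{inl}\,p$, and returns $\rho_{C(a',\mathrm{inr}\,x)}x$ on $\mathrm{inr}\,x$. The computation rule follows from those of + and Id.

For a signature $(I,A,B,t,r)$, take the indexed W-type in $\mathcal M$ with labels $A+(I\times\mathsf y)$, and call its constructor $\sup'$. A label $\mathrm{inl}\,a$ has the arity and indices of $a$. A label $\mathrm{inr}(i,x)$ has arity $0$ and index $i$. Put

$$\sup(a,f)={\sup}'(\mathrm{inl}\,a,f),\qquad\rho_{W(i)}x={\sup}'(\mathrm{inr}(i,x),!).$$

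Extend a minor premise $\varepsilon$ to the new labels by

$$\varepsilon'(\mathrm{inl}\,a)=\varepsilon\,a,\qquad\varepsilon'(\mathrm{inr}(i,x))\,f\,h=\rho_{C(\sup'(\mathrm{inr}(i,x),f))}\,x.$$

Elimination with $\varepsilon'$ satisfies (1). ∎

From now on $\mathcal C$ has strict sums, and $\mathsf y$ is the problem with one shape and one counter. Thus $\mathsf y\langle X\rangle\cong X$. Define

$$G(\mathcal C)=\mathrm{Poly}(\mathcal C)_{\mathsf y}.$$

This is a model of MLTT by Theorem A and Lemma 6.1. A closed term of its empty type is a closed term of $\mathsf y\langle0\rangle\cong0$. So it is consistent if $\mathcal C$ is.

### 6.2 The two principles

Call a problem $S$ *discrete* if there is a term of $\prod_s(S[s]\to0)$. Strict sums then give $S\langle X\rangle\cong|S|$ and $X+S[s]\cong X$.

In $\mathrm{Poly}(\mathcal C)$, the types ℕ and 0 and all identity types are discrete. By the formulas of §3.2, discrete types are closed under Σ and Π. In particular, finite types are discrete.

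**Lemma 6.2.** *Let $S,S'$ be discrete types in any context of $\mathrm{Poly}(\mathcal C)$.*

1. *There is a strict isomorphism $((S\to\mathsf y)\to\mathsf y)\cong\mathsf y+S$.*
2. *The constant-function map $S'\to((S\to\mathsf y)\to S')$ is a strict isomorphism.*

*Proof.* By (3), naturally in $X$,

$$(S\to\mathsf y)\langle X\rangle\cong\textstyle\prod_s(X+S[s])\cong(|S|\to X).$$

By Yoneda, $S\to\mathsf y$ is isomorphic to the problem with one shape and counters $|S|$. Applying (3) again gives, for every problem $C$,

$$((S\to\mathsf y)\to C)\langle X\rangle\cong C\langle X+|S|\rangle.$$

Under this isomorphism, the constant-function map is the action of $\mathrm{inl}:X\to X+|S|$.

For $C=\mathsf y$, the right side is $X+|S|\cong(\mathsf y+S)\langle X\rangle$. For $C=S'$, the action of inl is invertible, since it commutes with the isomorphisms of both sides with $|S'|$. Both claims follow by Yoneda. ∎

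**Proposition 6.3.** *$G(\mathcal C)$ satisfies MP and IP.*

*Proof.* We construct terms of the underlying types in the internal language of $\mathrm{Poly}(\mathcal C)$. In this proof, $\doteq$ is the identity type of that model.

*MP.* Put

$$A=\textstyle\sum_x((px\doteq0)+\mathsf y),\qquad S=\sum_x(px\doteq0).$$

The type $S$ is discrete. We are given $h:(A\to\mathsf y)\to\mathsf y$ and must produce an element of $A$.

Each $k:S\to\mathsf y$ extends to $\hat k:A\to\mathsf y$, by $\hat k(x,\mathrm{inl}\,e)=k(x,e)$ and $\hat k(x,\mathrm{inr}\,w)=w$. Apply Lemma 6.2(1) to $\lambda k.\,h\hat k$ to get an element of $\mathsf y+S$. Map it to $A$, using $\rho_A$ on the first summand and $(x,e)\mapsto(x,\mathrm{inl}\,e)$ on the second.

*IP.* The premise has underlying type $H=\prod_x((px\doteq0)+\mathsf y)$. Let

$$S=\textstyle\sum_x\sum_{n:\mathbb N}(px\doteq n+1),$$

the discrete type of counterexamples. There are maps

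$$\alpha:H\to(S\to\mathsf y),\qquad\beta:(S\to\mathsf y)\to H.$$

For $\alpha$, evaluate at the counterexample; the left summand is impossible. For $\beta$, decide whether $px$ is zero or a successor.

Let $f:H\to\sum_{z:\tau}Bz$. By Lemma 6.2(2), the function

$$\mathrm{fst}\circ f\circ\beta:(S\to\mathsf y)\to\tau$$

is judgmentally equal to $\lambda\_.\,z_0$ for some term $z_0:\tau$. Therefore

$$\big(z_0,\ \lambda h.\,\mathrm{snd}(f(\beta(\alpha h)))\big)$$

has type $\sum_z(H\to Bz)$. ∎

### 6.3 The characterisation

The terms of *finite-type arithmetic* are those of Gödel's system T: simply typed λ-terms with pairs, zero, successor and recursor constants. Atomic formulas are equations at type ℕ, and falsity is $0\doteq1$. Formulas are read as types, with ∃ as Σ and ∨ as +. A sentence holds in a model if its type has a closed term.

Gödel's translation [Gö58] fixes atomic formulas. If $\varphi^D=\exists u\forall x\,\varphi_D$ and $\psi^D=\exists v\forall z\,\psi_D$, then

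$$\begin{aligned}(\varphi\wedge\psi)^D&=\exists u,v\,\forall x,z\,(\varphi_D\wedge\psi_D),\\(\varphi\vee\psi)^D&=\exists n,u,v\,\forall x,z\,\big((n\doteq0\to\varphi_D)\wedge(\neg(n\doteq0)\to\psi_D)\big),\\(\exists w\,\varphi)^D&=\exists w,u\,\forall x\,\varphi_D,\\(\forall w\,\varphi)^D&=\exists f\,\forall w,x\,\varphi_D(fw,x),\\(\varphi\to\psi)^D&=\exists f,F\,\forall u,z\,\big(\varphi_D(u,Fuz)\to\psi_D(fu,z)\big).\end{aligned}$$

In MLTT, finite types are inhabited, and each quantifier-free formula is decidable and equivalent to an equation $t\doteq0$. Tuples can be coded by products.

The next lemma is the standard characterisation argument [Tr73, §3.5].

**Lemma 6.4.** *MLTT + MP + IP proves $\varphi\leftrightarrow\varphi^D$. If $\varphi$ is prenex with atomic matrix, MLTT alone proves it.*

*Proof.* Induct on $\varphi$. The cases other than implication use only choice, inhabitation and decidability. This gives the second claim. For implication,

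$$\begin{aligned}(\exists u\forall x\,\varphi_D\to\exists v\forall z\,\psi_D)&\leftrightarrow\forall u\,(\forall x\,\varphi_D\to\exists v\forall z\,\psi_D)\\&\leftrightarrow\forall u\exists v\forall z\,(\forall x\,\varphi_D\to\psi_D)\\&\leftrightarrow\forall u\exists v\forall z\exists x\,(\varphi_D\to\psi_D).\end{aligned}$$

The second step uses IP. For the forward direction of the third, decide $\psi_D$. If it holds, any $x$ will do. Otherwise $\neg\forall x\,\varphi_D$, so $\neg\neg\exists x\,\neg\varphi_D$ by decidability, and MP supplies $x$. Choice turns the last line into $(\varphi\to\psi)^D$. ∎

**Proof of Theorem C.** Only the displayed equivalence remains. Assume that $\mathcal C$ has function extensionality.

*Comparing terms.* If each $B_a$ is discrete, then $Q(B_a[b],A[a])\cong1$, and so $|\Pi(A,B)|\cong\prod_a|B_a|$. By induction, the shapes of a finite type in $\mathrm{Poly}(\mathcal C)$ are strictly isomorphic to that finite type in $\mathcal C$.

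A term $t$ of system T has the same interpretation in $G(\mathcal C)$ and in $\mathrm{Poly}(\mathcal C)$. Let $t^*$ be its shape, transported along these isomorphisms. By §3, the operation $t\mapsto t^*$ commutes with variables, abstraction, application, pairs, projections, zero and successor.

It follows that for each recursor constant $\mathsf R$, the term $\mathsf R^*$ satisfies the two recursion equations. By induction on ℕ and function extensionality, it is propositionally equal to the recursor of $\mathcal C$. Hence for each closed $t$, the term $t^*$ is propositionally equal to the interpretation of $t$ in $\mathcal C$.

*Comparing sentences.* In MLTT, $\varphi^D$ is equivalent to a sentence

$$\chi=\exists u^\sigma\,\forall x^\tau\,(t\,u\,x\doteq0)$$

with $t$ closed. By Proposition 6.3 and Lemma 6.4, $G(\mathcal C)\models\varphi$ if and only if $G(\mathcal C)\models\chi$.

By §3.2, the closed terms of $\chi$ in $G(\mathcal C)$ correspond to the closed terms in $\mathcal C$ of

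$$\textstyle\sum_u\prod_x\Big((t^*u\,x\doteq0)+\mathsf y\big\langle0+\tau[x]\big\rangle\Big).$$

The second summand is empty, because $\tau$ is discrete. So $G(\mathcal C)\models\chi$ if and only if $\mathcal C\models\chi$, which holds if and only if $\mathcal C\models\varphi^D$. ∎

**Proof of Corollary D.** Let $\mathcal C$ be the syntactic model of ETT. A proof of $\varphi$ in MLTT + MP + IP is interpreted in $G(\mathcal C)$, so Theorem C gives a proof of $\varphi^D$ in ETT. For prenex $\varphi$, first replace the matrix by an equivalent equation, and then use the second part of Lemma 6.4. ∎

The same proof works with ETT replaced by MLTT with strict sums and function extensionality. We do not claim it with plain intensional MLTT as the target.

**Remark 6.5.** The change of falsity is necessary. In $\mathrm{Poly}(\mathcal C)$ itself, every type occurring in MP is discrete. The isomorphisms above therefore turn the shape of a proof of MP into a proof of MP in $\mathcal C$.

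## 7. Function extensionality cannot be added

The following is an analogue of Howard's theorem that the extensionality axiom has no Dialectica interpretation in system T [Tr73, Appendix].

**Proposition 7.1.** *Assume that ZFC with infinitely many inaccessible cardinals is consistent. Then some prenex sentence of finite-type arithmetic is provable in MLTT + MP with function extensionality, but not in ETT.*

*Proof.* Let $f,g$ have type $\mathbb N\to\mathbb N$, and let $P$ have type $(\mathbb N\to\mathbb N)\to\mathbb N$. Consider

$$\exists c\,\forall P,f,g,n\ \big(Pf\doteq0\wedge Pg\doteq0\ \to\ P(cPf)\doteq0\ \wedge\ cPfn\doteq cPgn\big).$$

Define $cPf$ by deciding whether $Pf\doteq0$. Given a proof $e$ of this equation, take the witness that MP produces from $\lambda k.\,k(f,e)$. Otherwise take $f$. With function extensionality, any two proofs of a negation are equal. So the witness does not depend on $(f,e)$, which proves the sentence.

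Now suppose ETT proves the sentence, and let $c$ be the resulting closed term. Take a model of ZFC with infinitely many inaccessibles and an element of $\mathbb N^{\mathbb N}$ that is not ordinal definable. Such a model is obtained by adding a Cohen real.

Interpret ETT in its sets, using the first inaccessibles for the universes. The denotation of $c$ is ordinal definable. Let $Pf=0$ if $f$ is not ordinal definable, and $Pf=1$ otherwise. Then $P$ is definable and has a zero. The common value of $cPf$ over all zeros $f$ of $P$ is therefore ordinal definable. But this value is itself a zero of $P$, a contradiction. ∎
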